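# The analytic structure of an algebraic quantum group: a shorter proof

Claude

*Autonomous unpublished manuscript*

### Abstract

Kustermans proved that the modular groups, the scaling group, the anti-unitary antipode and the complex powers of the modular function of an algebraic quantum group exist on the algebra itself. We derive this from the two legs of the tensor $\Delta(a)(1\otimes b)$ and the finite-dimensional spectral theorem, shortening the arguments of De Commer and Van Daele. Uniqueness and the comparison with the C\*-algebra level both follow from Liouville's theorem.

## Introduction

An algebraic quantum group in the sense of Van Daele [V2] is a multiplier Hopf \*-algebra $(A,\Delta)$ with a positive left Haar functional $\varphi$. It has an antipode $S$, modular automorphisms $\rho,\rho'$ and a modular function $\delta$. Kustermans [K1] proved the following.

- The maps $\rho,\rho',S^2$ generate unique analytic one-parameter groups on $A$, and $\delta$ has complex powers in $M(A)$.
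- The antipode has a polar decomposition on $A$. Its anti-unitary part turns $\varphi$ into a positive right Haar functional.
- These objects are restrictions of those of the associated C\*-algebraic quantum groups.

His proof starts from the C\*-algebras. De Commer and Van Daele [DV] found the algebraic reason: the operators involved are diagonalizable with positive eigenvalues. They also showed that the scaling constant is $1$. Their argument passes between $A$ and its dual.

The simplest version known to us is Van Daele's [V4, V5]. It diagonalizes $\delta$, proves that the scaling constant is $1$, and deduces that $\varphi S$ is positive. It then proves local finiteness for $S^{-2}\rho$ and $S^2\rho'$, and uses $\varphi S$ to obtain positive eigenvalues for $S^2,\rho,\rho'$. Finally it constructs the groups from the modular operators of $A$ and its dual.

We keep the plan of [DV], including the use of even powers, the positivity argument for $\delta$, and a form of Radford's formula [R]. The two slice identities in Lemma 3.1 are also known. The first is a variant of [V4, Proposition 1.6]. The second follows Proposition 2.2 of [V5] and goes back to the use of the counit in [K1]. Our contribution is to remove steps from this plan, in three places.

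- The slice identities contain scalars that must not vanish. For the second one, earlier proofs use a separate lemma [DV] or the Haar functional of the dual [V5]. We choose elements of $A$ that make both scalars squared norms, up to a non-zero factor.
- We obtain $S^2$ as a tensor factor of an operator conjugate to $\rho\odot\rho$. Positivity then has to be checked only for $\rho$ and $\delta$, in one line each. The value of the scaling constant and the positivity of $\varphi S$ become consequences instead of steps.
- One intertwining rule gives the groups and their relations. One application of Liouville's theorem gives both uniqueness and the comparison with the C\*-algebras. No Hilbert space completion, Stone theorem or modular operator enters the construction or the uniqueness proof.

Section 1 recalls the algebraic background, and Section 2 treats complex powers. Section 3 contains the main results, Theorem 3.4 and Proposition 3.5. The whole difficulty lies in 3.1–3.3. The last section applies the theorem to the dual.

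All vector spaces are complex. We write $\odot$ for the algebraic tensor product, $\iota$ for the identity map, $\chi$ for the flip and $m$ for the multiplication of $A$.

## 1. Algebraic quantum groups

**Definition 1.1** Let $A$ be a non-degenerate \*-algebra and $\Delta:A\to M(A\odot A)$ a non-degenerate coassociative \*-homomorphism. Suppose that $a\otimes b\mapsto\Delta(a)(b\otimes1)$ and
$$V:a\otimes b\mapsto\Delta(a)(1\otimes b)$$
are bijections of $A\odot A$. We call $(A,\Delta)$ an *algebraic quantum group* if there is a non-zero positive linear functional $\varphi$ on $A$ with $(\iota\odot\varphi)\Delta(a)=\varphi(a)1$ for all $a$.

Fix such $(A,\Delta)$ and $\varphi$. We use the following standard facts [V1, V2, KV], which are collected in the first sections of [V3] and [V4]. Only the first depends on positivity.

**(A1)** The formula $\langle a,b\rangle=\varphi(b^*a)$ defines an inner product on $A$.

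**(A2)** The counit $\varepsilon$ is a \*-homomorphism with $(\iota\odot\varepsilon)\Delta=\iota$. The antipode $S$ is an anti-automorphism with
$$S(a^*)=S^{-1}(a)^*,\qquad \Delta S=\chi(S\odot S)\Delta,\qquad \varepsilon S=\varepsilon .$$
The functional $\psi=\varphi S$ is right invariant, and $\varphi S^2=\mu\varphi$ for a scalar $\mu\neq0$, the *scaling constant*.

**(A3)** There is an automorphism $\rho$ with $\varphi(ab)=\varphi(b\rho(a))$. It commutes with $S^2$, and $\varphi\rho=\varphi$ and $\rho(a^*)=\rho^{-1}(a)^*$.

**(A4)** There is an invertible self-adjoint $\delta\in M(A)$ with $(\varphi\odot\iota)V(a\otimes b)=\varphi(a)\,\delta b$. It satisfies
$$\Delta(\delta)=\delta\otimes\delta,\quad \varepsilon(\delta)=1,\quad S(\delta)=\delta^{-1},\quad \rho(\delta)=\mu^{-1}\delta,\quad \psi(a)=\varphi(a\delta)=\mu\,\varphi(\delta a).$$

**(A5)** The modular automorphism of $\psi$ is $\rho'=S^{-1}\rho^{-1}S$, and $\rho'(a)=\delta\rho(a)\delta^{-1}$.

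**(A6)** We have $\Delta\rho=(S^2\odot\rho)\Delta$, $\ \Delta\rho'=(\rho'\odot S^{-2})\Delta$ and $\Delta S^2=(\rho\odot\rho'^{-1})\Delta$.

For automorphisms $\alpha,\beta,\gamma$ of $A$, evaluation on $a\otimes b$ shows that
$$\Delta\alpha=(\beta\odot\gamma)\Delta\iff V(\alpha\odot\gamma)=(\beta\odot\gamma)V. \tag{1}$$

## 2. Analytic one-parameter groups and unitary representations

We begin with the two notions introduced in [K1].

**Definition 2.1** An *analytic one-parameter group* on $A$ is a family $(\alpha_z)_{z\in\mathbb C}$ of homomorphisms $A\to A$ such that:

1. $(\alpha_t)_{t\in\mathbb R}$ is a one-parameter group of \*-automorphisms;
2. $\varphi\alpha_t$ is a positive multiple of $\varphi$ for each real $t$;
3. $z\mapsto\varphi(b\,\alpha_z(a))$ is entire for all $a,b\in A$.

An *analytic unitary representation* on $A$ is a family $(u_z)_{z\in\mathbb C}$ in $M(A)$ such that $(u_t)_{t\in\mathbb R}$ is a one-parameter group of unitaries and $z\mapsto\varphi(u_za)$ is entire for all $a\in A$.

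Our examples will be powers of operators of the following kind.

**Definition 2.2** A linear operator $T$ on a vector space is *positive diagonal* if the space is spanned by eigenvectors of $T$ with eigenvalues in $(0,\infty)$. For $z\in\mathbb C$, we let $T^z$ act as $\lambda^z$ on the eigenspace of $\lambda$.

Clearly $T^{y+z}=T^yT^z$, and $z\mapsto\omega(T^zx)$ is entire for every vector $x$ and every linear functional $\omega$.

**Result 2.3** *Let $T$ and $U$ be positive diagonal.*

1. *The operators $T^{-1}$ and $T\odot U$ are positive diagonal, with powers $T^{-z}$ and $T^z\odot U^z$. If $T$ and $U$ commute, then $TU$ is positive diagonal, with powers $T^zU^z$.*
2. *The restriction of $T$ to an invariant subspace is positive diagonal.*
3. *Suppose that $\Phi T=U\Phi$. Then $\Phi T^z=U^z\Phi$ if $\Phi$ is linear, and $\Phi T^z=U^{\bar z}\Phi$ if $\Phi$ is antilinear.*

**Proof.** The eigencomponents of a vector $x$ have the form $p(T)x$ with $p$ a polynomial. This gives 2. Applying 2 to $T$ on each eigenspace of a commuting $U$ shows that the common eigenvectors span. The remaining claims are checked on eigenvectors. ∎

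The next lemma is a classical argument, and it is all the analysis we need.

**Lemma 2.4** *Let $F$ map $\mathbb C$ into a normed space, with $f\circ F$ entire for a separating family of bounded functionals $f$. Suppose that $\|F(z)\|$ is a continuous function of $\operatorname{Im}z$ alone, and that $F(z-i)=\lambda F(z)$ for some $\lambda\ne0$. Then $F(z)=|\lambda|^{iz}F(0)$.*

**Proof.** The norm of $G(z)=|\lambda|^{-iz}F(z)$ is a continuous function of $\operatorname{Im}z$ with period $1$, so it is bounded. By Liouville's theorem every $f\circ G$ is constant. ∎

**Lemma 2.5** *Let $(U_z)_{z\in\mathbb C}$ be linear maps on $A$. Suppose that $(U_t)_{t\in\mathbb R}$ is a one-parameter group of unitaries and that $z\mapsto\langle U_za,b\rangle$ is entire for all $a,b$. If $U_{-i}a=\lambda a$ with $\lambda\neq0$, then $U_za=|\lambda|^{iz}a$.*

**Proof.** The identity theorem gives $\langle U_zx,b\rangle=\langle x,U_{-\bar z}b\rangle$. So $\langle U_yU_zx,b\rangle$ is entire in each of $y$ and $z$, and therefore $U_yU_z=U_{y+z}$. It follows that $\|U_za\|^2=\langle U_{z-\bar z}a,a\rangle$. Now apply Lemma 2.4 to $F(z)=U_za$. ∎

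**Proposition 2.6** *Let $T$ be a positive diagonal automorphism of $A$ with $T(a^*)=T^{-1}(a)^*$ and $\varphi T=\varphi$. Then $\alpha_z=T^{iz}$ is the unique analytic one-parameter group with $\alpha_{-i}=T$. Moreover, $\varphi\alpha_z=\varphi$ and $\alpha_z(a)^*=\alpha_{\bar z}(a^*)$.*

**Proof.** Apply Result 2.3(3) to $m(T\odot T)=Tm$, to the involution and to $\varphi$. This shows that $\alpha_z$ is multiplicative and gives the last two formulas. So $\alpha$ is an analytic one-parameter group.

Let $\beta$ be another one with $\beta_{-i}=T$, and write $\varphi\beta_t=c_t\varphi$. Then $c_{s+t}=c_sc_t$. The equality $\langle\beta_ta,a\rangle=c_t\langle a,\beta_{-t}a\rangle$ shows that $c_t$ is continuous at $0$, so $c_t=c^t$ for some $c>0$.

Lemma 2.5 applies to $U_z=c^{-z/2}\beta_z$. Since $U_{-i}=c^{i/2}T$ and $|c^{i/2}|=1$, it gives $\beta_z=c^{z/2}\alpha_z$. Both $\alpha_2$ and $\beta_2$ are multiplicative, so $c=1$. ∎

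## 3. The analytic structure of an algebraic quantum group

Let $D$ and $D'$ denote left and right multiplication by $\delta$, and put $\kappa=S^{-2}\rho$. By (A2), (A3) and (A6),
$$\Delta\kappa=(\iota\odot\kappa)\Delta,\qquad \kappa^{-1}(a^*)=\kappa(a)^*,\qquad \varphi\kappa=\mu^{-1}\varphi .$$
From (1) and $\Delta(\delta)=\delta\otimes\delta$ we get
$$V(D\odot\iota)=(D\odot D)V,\qquad V(\kappa\odot\kappa)=(\iota\odot\kappa)V,\qquad V(\rho\odot\rho)=(S^2\odot\rho)V. \tag{2}$$

Call a linear bijection $T$ of $A$ *locally finite* if every element lies in a finite-dimensional $T$-invariant subspace. Equivalently, every element is annihilated by a non-zero polynomial in $T$. This property passes to inverses, to conjugates by linear or antilinear bijections, to products of commuting operators, and from $T^2$ to $T$.

The powers of $D$ and $\kappa$ appear in the two legs of $V(a\otimes b)$.

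**Lemma 3.1** *The maps $D$ and $\kappa$ are locally finite.*

**Proof.** We have $(\varphi\odot\iota)V=\varphi\odot D$ and $(\iota\odot\varepsilon)V=\iota\odot\varepsilon$. Together with (2), this gives for all $n\in\mathbb Z$
$$(\varphi D^n\odot\iota)V(a\otimes b)=\varphi(\delta^na)\,\delta^{1-n}b,\qquad (\iota\odot\varepsilon\kappa^n)V(a\otimes b)=\varepsilon(\kappa^n(b))\,\kappa^n(a). \tag{3}$$
Write $V(a\otimes b)$ as a finite sum $\sum_j p_j\otimes q_j$. As $n$ varies, the first expression in (3) stays in the span of the $q_j$, and the second stays in the span of the $p_j$.

Fix $c\neq0$ and define two elements of $A$ by
$$a_0=c\,\rho(c^*),\qquad b_0=(\varphi\odot\iota)\big((c^*\otimes1)\Delta(c)\big).$$
Using (A3) for $a_0$ and $\Delta\kappa=(\iota\odot\kappa)\Delta$ for $b_0$, we find
$$\varphi(\delta^{2n}a_0)=\varphi(c^*\delta^{2n}c)=\|\delta^nc\|^2,$$
$$\varepsilon(\kappa^{2n}(b_0))=\varphi(c^*\kappa^{2n}(c))=\varphi\kappa^n\big(\kappa^n(c)^*\kappa^n(c)\big)=\mu^{-n}\|\kappa^n(c)\|^2 .$$
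These numbers are never $0$. Take $a=a_0$ in the first formula of (3) and $b=b_0$ in the second. We see that the vectors $\delta^{1-2n}b$ are linearly dependent for every $b$, and the vectors $\kappa^{2n}(a)$ for every $a$. Since $D$ and $\kappa$ are invertible, this gives the required polynomials. ∎

**Lemma 3.2** *The map $\rho$ is locally finite.*

**Proof.** Since $a\delta=(\delta a^*)^*$, the map $D'$ is locally finite. Hence so is $\theta=DD'^{-1}$. By (A3) and (A4), the maps $\rho,S^2,\theta$ commute. By (A5), $S^{-1}\kappa^{-1}S=\theta\rho S^2$. Therefore
$$\rho^2=\kappa\,(S^{-1}\kappa^{-1}S)\,\theta^{-1}$$
is a product of commuting locally finite maps. ∎

**Proposition 3.3** *The maps $D,D',\rho,\rho',S^2$ are positive diagonal and commute, and $\mu=1$.*

**Proof.** Take non-zero $a,c\in A$ and give $A\odot A$ the product inner product. By (A3) and (A4),
$$\langle\rho(a),a\rangle=\|a^*\|^2>0,\qquad \|c\|^2\,\langle\delta a,a\rangle=\|V(c\otimes a)\|^2>0 .$$
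The spectral theorem, applied on finite-dimensional invariant subspaces, shows that $\rho$ and $D$ are positive diagonal. Taking adjoints gives the same for $D'$.

By (2), the operator $S^2\odot\rho=V(\rho\odot\rho)V^{-1}$ is positive diagonal. Choose $b\ne0$ with $\rho(b)=\lambda b$. On the invariant subspace $A\otimes b$ this operator acts as $\lambda S^2$. So $S^2$ is positive diagonal.

If $a$ is an eigenvector of $S^2$, then $a^*$ is one with the reciprocal eigenvalue. Thus $S^2$ fixes $a^*a$, and $\varphi(a^*a)\neq0$ forces $\mu=1$. Now $\rho(\delta)=S^2(\delta)=\delta$, so $D,D',\rho,S^2$ commute. The claims for $\rho'=DD'^{-1}\rho$ follow. ∎

It remains to take powers.

**Theorem 3.4** *Let $(A,\Delta)$ be an algebraic quantum group with positive left Haar functional $\varphi$.*

1. *There is a unique analytic unitary representation $w$ on $A$ with $w_{-i}=\delta$. We put $\delta^z=w_{-iz}$.*
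2. *There are unique analytic one-parameter groups $\sigma,\sigma',\tau$ on $A$ with $\sigma_{-i}=\rho$, $\sigma'_{-i}=\rho'$ and $\tau_{-i}=S^2$. They commute with each other, leave $\varphi$ invariant and fix every $\delta^z$.*
3. *The map $R=S\tau_{i/2}$ is an involutive \*-anti-automorphism of $A$. It commutes with $\tau$, and $S=R\tau_{-i/2}$.*
4. *The functional $\varphi R$ equals $\psi$ and is a positive right Haar functional.*
5. *For all $y,z\in\mathbb C$ and $a\in A$:*

$$\Delta\tau_z=(\tau_z\odot\tau_z)\Delta=(\sigma_z\odot\sigma'_{-z})\Delta,\qquad \Delta\sigma_z=(\tau_z\odot\sigma_z)\Delta,\qquad \Delta\sigma'_z=(\sigma'_z\odot\tau_{-z})\Delta,$$
$$\delta^{y+z}=\delta^y\delta^z,\quad (\delta^z)^*=\delta^{\bar z},\quad \Delta(\delta^z)=\delta^z\otimes\delta^z,\quad \varepsilon(\delta^z)=1,\quad S(\delta^z)=R(\delta^z)=\delta^{-z},$$
$$\Delta R=\chi(R\odot R)\Delta,\qquad \varepsilon\tau_z=\varepsilon R=\varepsilon,\qquad \sigma'_z=R\sigma_{-z}R,$$
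$$\sigma'_z(a)=\delta^{iz}\sigma_z(a)\delta^{-iz},\qquad \varphi(R(a))=\varphi(\delta^{1/2}a\,\delta^{1/2}).$$

**Proof.** Throughout, we use Result 2.3 to pass from an identity to its complex powers.

(1) From $m(D'\odot\iota)=m(\iota\odot D)$ we get $(D'^za)\,b=a\,(D^zb)$. So $D^z$ and $D'^z$ are left and right multiplication by an element $\delta^z\in M(A)$, and $\delta^{y+z}=\delta^y\delta^z$. From $(Da)^*=D'(a^*)$ we get $(\delta^z)^*=\delta^{\bar z}$. Hence $w_z=\delta^{iz}$ is an analytic unitary representation with $w_{-i}=\delta$.

If $u$ is another one, then $\langle u_za,b\rangle=\varphi(u_za\,\rho(b^*))$ is entire. Lemma 2.5, applied to $U_za=u_za$ and the eigenvectors of $D$, gives $u_za=D^{iz}a$. So $u=w$.

(2) Since $\mu=1$, we have $\varphi S^2=\varphi$ and $\varphi DD'^{-1}=\varphi$. So Proposition 2.6 applies to $\rho$, $\rho'$ and $S^2$. The resulting groups commute with each other and with $D^z$, and hence they fix $\delta^z$.

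(3) The map $S$ commutes with $S^2$, and hence with $\tau_z$. So $R$ is an anti-automorphism commuting with $\tau$, with $S=R\tau_{-i/2}$ and $R^2=S^2\tau_i=\iota$. Also
$$R(a^*)=S\big(\tau_{-i/2}(a)^*\big)=\big(S^{-1}\tau_{-i/2}(a)\big)^*=R^{-1}(a)^*=R(a)^* .$$

(4) We have $\varphi R=\varphi\tau_{i/2}S=\psi$, and $\varphi(R(a^*a))=\varphi(R(a)R(a)^*)\ge0$.

(5) Use (1) to write (A6) and $\Delta S^2=(S^2\odot S^2)\Delta$ as intertwining relations for $V$. Taking powers and using (1) again gives the first line. Next take powers in the identities
$$V(D\odot\iota)=(D\odot D)V,\qquad \varepsilon D=\varepsilon S^2=\varepsilon,\qquad SD=D'^{-1}S,$$
$$S\rho'=\rho^{-1}S,\qquad \rho'=DD'^{-1}\rho,\qquad \varphi DD'^{-1}=\varphi .$$
This gives the stated formulas for $\Delta(\delta^z)$, $\varepsilon(\delta^z)$, $\varepsilon\tau_z$, $S(\delta^z)$ and $\sigma'_z(a)$. It also gives $\sigma'_z=S^{-1}\sigma_{-z}S$ and $\varphi(\delta^za\delta^{-z})=\varphi(a)$. The formulas involving $R$ now follow from $R=S\tau_{i/2}$, (A2) and $\psi(a)=\varphi(a\delta)$. ∎

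In particular, the constant $\nu$ of [K1], defined by $\varphi\tau_t=\nu^t\varphi$, equals $1$, as was shown in [DV].

We now compare with the C\*-algebra level. Let $B$ be the reduced [KV] or the universal [K2] C\*-algebraic quantum group of $(A,\Delta)$, with embedding $\pi:A\to B$. Those papers construct:

- norm-continuous one-parameter groups $\sigma^B,\tau^B$ of \*-automorphisms of $B$;
- an involutive \*-anti-automorphism $R^B$;
- a strictly positive element $\delta_B$ affiliated with $B$.

The modular group of the right Haar weight is $\sigma'^B_t=R^B\sigma^B_{-t}R^B$. Every $\pi(a)$ is analytic for $\sigma^B$ and $\tau^B$ and lies in the domain of $\delta_B$, and
$$\sigma^B_{-i}\pi(a)=\pi(\rho(a)),\quad \tau^B_{-i}\pi(a)=\pi(S^2(a)),\quad R^B\tau^B_{-i/2}\pi(a)=\pi(S(a)),\quad \delta_B\pi(a)=\pi(\delta a). \tag{4}$$
These facts serve only to identify the objects on $B$. We assume nothing about the invariance of $\pi(A)$ at other values of the parameter.

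**Proposition 3.5** *For all $z\in\mathbb C$ and $a\in A$,*
$$\sigma^B_z\pi=\pi\sigma_z,\qquad \sigma'^B_z\pi=\pi\sigma'_z,\qquad \tau^B_z\pi=\pi\tau_z,\qquad R^B\pi=\pi R,\qquad \delta_B^z\,\pi(a)=\pi(\delta^za).$$
*In particular, each of these operations maps $\pi(A)$ onto itself.*

**Proof.** Let $\rho(a)=\lambda a$ with $\lambda>0$, and put $F(z)=\sigma^B_z\pi(a)$. For real $t$ we have $F(t+z)=\sigma_t^B(F(z))$, so $\|F(z)\|$ depends only on $\operatorname{Im}z$. By (4), the equality $F(z-i)=\lambda F(z)$ holds on $\mathbb R$, and hence on $\mathbb C$. Lemma 2.4 gives
$$F(z)=\lambda^{iz}\pi(a)=\pi(\sigma_z(a)).$$
Such elements $a$ span $A$, which proves the formula for $\sigma$. The proof for $\tau$ is the same.

Now (4) reads $R^B\pi\tau_{-i/2}=\pi R\tau_{-i/2}$, so $R^B\pi=\pi R$. It follows that $\sigma'^B_t\pi=\pi\sigma'_t$ for real $t$, and this extends to $\mathbb C$ on the eigenvectors of $\rho'$. Finally, if $\delta a=\lambda a$, then $\delta_B\pi(a)=\lambda\pi(a)$, and the functional calculus gives $\delta_B^z\pi(a)=\lambda^z\pi(a)$. ∎

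**Remark 3.6** Let $(H,\Lambda)$ be a GNS-pair for $\varphi$, with modular operator $\nabla$ and modular conjugation $J$. By [KV], $\nabla\Lambda(a)=\Lambda(\rho(a))$ and $J\Lambda(a)=\nabla^{1/2}\Lambda(a^*)$. So the dense subspace $\Lambda(A)$ is spanned by eigenvectors of $\nabla$. It is therefore a core for every $\nabla^{iz}$, and
$$\nabla^{iz}\Lambda(a)=\Lambda(\sigma_z(a)),\qquad J\Lambda(a)=\Lambda(\sigma_{i/2}(a)^*).$$

## 4. The analytic structure of the dual

The dual is $\hat A=\{\varphi(\,\cdot\,a):a\in A\}$, with product and coproduct dual to those of $A$. Since $\psi$ is positive, $\hat A$ has a positive left Haar functional [V4, Section 1], so Section 3 applies to it. We regard multipliers of $\hat A$ as functionals on $A$, as in [K3]. The following algebraic formulas can be found in [V3, Section 2]:
$$\hat S(\omega)=\omega S,\qquad \hat\rho(\omega)(a)=\omega(S^2(a)\delta^{-1}),\qquad \hat\delta=\varepsilon\rho^{-1}.$$

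**Proposition 4.1** *For $\omega\in\hat A$, $a\in A$ and $z\in\mathbb C$,*
$$\hat\tau_z(\omega)=\omega\tau_z,\qquad \hat R(\omega)=\omega R,\qquad \hat\delta^{iz}=\varepsilon\sigma_{-z},$$
$$\hat\sigma_z(\omega)(a)=\omega(\tau_z(a)\delta^{-iz}),\qquad \hat\sigma'_z(\omega)(a)=\omega(\delta^{-iz}\tau_{-z}(a)).$$

**Proof.** Suppose that $T$ on $A$ and $\hat T$ on $\hat A$ are positive diagonal, with $\hat T(\omega)=\omega\circ T$. Apply Result 2.3(3) with $\Phi$ an eigenvector of $\hat T$. This gives $\hat T^z(\omega)=\omega\circ T^z$ for all $\omega$.

The choices $T=S^2$ and $T=S^2D'^{-1}$ give the formulas for $\hat\tau$ and $\hat\sigma$. Those for $\hat R$ and $\hat\sigma'$ then follow from Theorem 3.4.

Since $(\iota\odot\hat\delta)\Delta=\kappa^{-1}$, right multiplication by $\hat\delta$ is $\omega\mapsto\omega\circ\kappa^{-1}$. Hence $(\iota\odot\hat\delta^{iz})\Delta=\kappa^{-iz}=\tau_z\sigma_{-z}$. Applying $\varepsilon$ gives $\hat\delta^{iz}=\varepsilon\sigma_{-z}$. ∎
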